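\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bom}{\bar{\omega}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hdr}{H_{\mathrm{dR}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ur}{\underline{\rho}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
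\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Finiteness for explicit quadratic Chabauty over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quadratic Chabauty over a number field $K$ confines the integral points of an odd degree hyperelliptic curve to a set defined by $p$-adic equations in $[K:\Q]$ variables. We prove that this set is finite, in the full expected range of ranks, for all curves over quadratic and complex cubic fields, for elliptic curves over totally real fields, and in further cases. For arbitrary $K$ we show that the height equations are independent, and we identify the two possible sources of components of positive dimension. An example over $\Q(\sqrt5,\sqrt{33})$ shows that the natural rank conditions alone do not imply finiteness.
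\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field of degree $d$ and unit rank $r_K$. Let $X/K$ be a curve of genus $g\ge1$ whose Jacobian $J$ has Mordell--Weil rank $r$. The methods of Chabauty--Coleman and Kim look for the rational or integral points of $X$ among the zeros of $p$-adic analytic functions. Over $\Q$, one function which is nowhere locally constant cuts out a finite set. Over larger fields one reaches higher ranks by working on the restriction of scalars, as Siksek does in~\cite{Sik13}. One then has $d$ functions of $d$ variables, and it is no longer clear that their common zeros are isolated. We study this problem for the functions that come from $p$-adic heights.

Suppose that $X$ is given by $y^2=f(x)$, where $f\in\OO_K[x]$ is separable of degree $2g+1$ and is not a square modulo any prime. Put $\UU=\operatorname{Spec}\OO_K[x,y]/(y^2-f(x))$. Let $p$ be an odd prime, unramified in $K$, above which $X$ has good reduction. Balakrishnan, Besser, Bianchi and M\"uller extended the method of~\cite{BBM16} to this setting, under a hypothesis on the map
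\begin{equation}\label{log}
\log\colon J(K)\otimes\Q_p\to\Lie(\Res_{K/\Q}J)_{\Q_p}.
\end{equation}

\begin{theorem}[{\cite[Theorems~1.2 and~4.2]{BBBM}}]\label{T:BBBM}
Assume that \eqref{log} is injective. To each nontrivial continuous idele class character $\chi$ with values in $\Q_p$ one can attach a non-constant locally analytic function $\rho^\chi$ on $\UU(\OO_K\otimes\Z_p)$ and a finite set $T^\chi\subset\Q_p$, both explicitly computable, such that $\rho^\chi$ maps $\UU(\OO_K)$ into $T^\chi$.
\end{theorem}

There are also $dg-r$ independent linear combinations of abelian integrals that vanish on $X(K)$; we call them the \emph{linear relations}. Let $\ur$ be the map on $\UU(\OO_K\otimes\Z_p)$ whose components are these relations and the $\rho^\chi$, for $\chi$ in a basis of the space of characters. The output of the method is the set $B\supset\UU(\OO_K)$ on which the linear relations vanish and each of these $\rho^\chi$ takes a value in $T^\chi$. It is a finite union of fibres of $\ur$.

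The map $\ur$ has at least $d$ components when
\begin{equation}\label{rank}
r+r_K\le dg,
\end{equation}
and this is the range in which the method is expected to work. To account for curves that descend to a subfield, one may also require that
\begin{equation}\label{sub}
\rk\Jac(X')(F)+r_F\le[F:\Q]\,g\quad\text{for all $F\subset K$ and $X'/F$ with $X'_K\cong X$.}
\end{equation}
The finiteness of $B$ is left open in~\cite{BBBM}. Question~4.6 there asks whether, under~\eqref{sub}, only geometric reasons can make $B$ infinite. Our first result strengthens Theorem~\ref{T:BBBM} to a finiteness theorem.

\begin{theorem}\label{T:finite}
Assume that \eqref{log} is injective and that \eqref{rank} holds. Then every fibre of $\ur$ is finite, and hence $B$ is finite, in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $r_K\le1$. If $K$ is a quartic CM field, we require that $(X,\infty)$ is not isomorphic over $\bar K$ to its complex conjugate.
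\item $g=1$ and $r\le1$. This covers all elliptic curves over totally real fields.
\item $K$ is cubic and $g\le2$.
\item $K$ is multiquadratic, $f\in\Z[x]$, $\End(J_{\bar\Q})=\Z$, and \eqref{sub} holds.
\end{enumerate}
\end{theorem}

So over a quadratic or complex cubic field nothing more is needed, whatever the genus and the prime. We also prove finiteness for all elliptic curves satisfying the two hypotheses when the Galois group of $K$ is doubly transitive, for instance $S_d$. That result assumes the algebraic independence of $p$-adic logarithms of algebraic numbers; see Proposition~\ref{P:dim}.

We turn to arbitrary $K$. Let $\Sigma$ be the set of embeddings $K\to\Cp$, so that $\Res_{K/\Q}X$ becomes $Y=\prod_{\sigma\in\Sigma}X_\sigma$ over $\Cp$. Let $L\subset\bigoplus_\sigma\Lie J_\sigma$ and $M\subset\Cp^\Sigma$ be the $\Cp$-spans of the logarithms of $J(K)$ and of $\OO_K^\times$. For $S\subset\Sigma$ put
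\[
r(S)=\dim\Bigl(L\cap\bigoplus_{\sigma\in S}\Lie J_\sigma\Bigr)+\dim\bigl(M\cap\Cp^S\bigr).
\]
Since $r(\Sigma)\le r+r_K$, the inequality \eqref{rank} implies the case $S=\Sigma$ of
\begin{equation}\label{partial}
r(S)\le g\,|S|\quad\text{for all }S\subset\Sigma.
\end{equation}
In Definition~\ref{D:special} we single out the \emph{special} subvarieties of $Y$. They are defined by the geometry of the conjugates of $(X,\infty)$, without reference to $J(K)$. They exist only if $\Hom(J_\sigma,J_{\sigma'})\neq0$ for some $\sigma\ne\sigma'$.

\begin{theorem}\label{T:general}
Let $K$ be any number field, and assume that \eqref{log} is injective.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\chi_1,\dots,\chi_s$ are linearly independent, then the fibres of $(\rho^{\chi_1},\dots,\rho^{\chi_s})$ have dimension $d-s$ at every point.
\item If \eqref{partial} holds, then $B$ is contained in the union of a finite set and finitely many special subvarieties.
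\item If $K/\Q$ is Galois and $f\in\Z[x]$, then \eqref{rank} implies \eqref{partial}. In general, \eqref{rank} gives the conclusion of \textup{(b)} after removing finitely many fibres of the projections $Y\to X_\sigma$. Each such fibre contains at most one point of $X(K)$.
\end{enumerate}
\end{theorem}

Here dimensions are taken over $\Cp$; see \S\ref{S:branch}. The theorem answers \cite[Question~4.6]{BBBM} affirmatively when $X$ comes from $\Q$ and $K$ is Galois, and subject to \eqref{partial} in general. We are not able to deduce \eqref{partial} from \eqref{rank} for all $K$. This is a problem of $p$-adic transcendence, and Remark~\ref{R:needed} shows that it cannot be avoided. The special subvarieties cannot be avoided either.

\begin{theorem}\label{T:example}
Let $K=\Q(\sqrt5,\sqrt{33})$ and let $X$ be the genus $3$ curve
\[
w^2=3(s^2+1)(s^2+3)(3s^2-1)(5s^2-1).
\]
Then \eqref{log} is injective and \eqref{sub} holds. Nevertheless, for almost every prime $p$ that splits completely in $K(\sqrt{-3})$, there is a monic equation of degree $7$ for $X/K$ for which $B$ is infinite.
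\end{theorem}

A second construction in \cite[Theorems~1.5 and~5.2]{BBBM} concerns rational points on a genus~$2$ bielliptic curve with elliptic quotients $E_1$ and $E_2$. Our method applies to it as well.

\begin{theorem}\label{T:biell}
Let $K$ be a quadratic or complex cubic field. Assume that \eqref{log} is injective for $E_1$ and $E_2$ and that $r+r_K\le2d$. Then the functions of \cite[Theorem~5.2]{BBBM} and the linear relations cut out a finite set.
\end{theorem}

The closest earlier work is that of Dogra~\cite{Dog24} and Hast~\cite{Has21}, who introduced functional transcendence into this subject. For projective curves and totally split $p$, Dogra shows under a rank condition that the depth~$2$ locus is finite at some prime above $p$, provided that no two conjugates of $J$ have a common isogeny factor \cite[Proposition~1.1]{Dog24}. The last part of Theorem~\ref{T:general} is in the same spirit. Dogra's hypothesis excludes all curves that come from $\Q$, while Theorems~\ref{T:finite} and~\ref{T:biell} allow them and concern the whole set. Theorem~\ref{T:example} adapts the idea behind his counterexample to a question of Siksek \cite[\S2.2]{Dog24}. The finiteness problem is also raised in~\cite{CLXY} for geometric quadratic Chabauty. In computations such as those of \cite{BBBM,Jha23}, finiteness has been checked one curve and one prime at a time.

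Our main tool is an inequality of Ax--Schanuel type, which we prove by the method of Ax~\cite{Ax71}. General statements of this kind appear in \cite{BCFN,Dog24}. What we need in addition is to know which height equations can become dependent on a given subvariety. We show that any such dependence gives a linear relation among polarizations and a linear relation among effective divisors, and positivity then limits the possibilities.

The paper is organized as follows. In Section~\ref{S:eqns} we write the equations over $\Cp$, and in Section~\ref{S:ax} we prove the inequality. Theorems~\ref{T:finite} and~\ref{T:general} are proved in Section~\ref{S:int}, and Theorem~\ref{T:biell} in Section~\ref{S:rat}. Section~\ref{S:ex} contains the example. The ranks it uses are computed in Appendix~\ref{A:ranks}.

\subsection{Notation}
We use the following notation throughout.
\[
\begin{array}{ll}
r_2 & \text{the number of complex places of $K$, so that $d=r_K+r_2+1$,}\\
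K_1,\dots,K_m & \text{the completions of $K$ above $p$,}\\
V_K & \text{the $\Q_p$-space of continuous idele class characters,}\\
Y_S,\ A_S & \text{the products $\prod_{\sigma\in S}X_\sigma$ and $\prod_{\sigma\in S}J_\sigma$, with $A=A_\Sigma$,}\\
\pr_S & \text{the projection to $Y_S$ or $A_S$,}\\
\one_\sigma,\ \one & \text{the standard basis vectors of $\Cp^\Sigma$ and their sum,}\\
N^\perp & \text{the orthogonal of $N\subset\Cp^\Sigma$ for the standard bilinear form.}
\end{array}
\]

\section{$p$-adic heights and abelian integrals}\label{S:eqns}

\subsection{The equations over $\Cp$}
We recall the shape of the functions in \cite[\S4]{BBBM}, assuming that \eqref{log} is injective. Put $\omega_i=x^i\dd x/2y$ for $0\le i<g$. Over each $K_j$ one fixes forms $\bom_0,\dots,\bom_{g-1}$, regular away from $\infty$, whose classes complete the $\omega_i$ to a symplectic basis of $\hdr^1$. The local height at $K_j$ is expressed through a double Coleman integral $\tau$. For suitable primitives $a_i$ and $b_i$ we have
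\begin{equation}\label{ode}
\dd a_i=\omega_i,\qquad \dd b_i=\bom_i,\qquad \dd\tau=-2\sum_i b_i\,\omega_i.
\end{equation}

Every $\sigma\in\Sigma$ extends to $K\otimes\Q_p=\prod_jK_j$, and this embeds $\UU(\OO_K\otimes\Z_p)$ in $Y(\Cp)$. Near a point $z$ of this set, the functions $a_i,b_i,\tau$ are convergent power series in a local parameter. Applying $\sigma$ to the coefficients gives power series $a_{\sigma,i},b_{\sigma,i},\tau_\sigma$ on $X_\sigma$, which again satisfy~\eqref{ode}.

A character $\chi\in V_K$ determines a $\Q_p$-linear form on $K\otimes\Q_p$, which can be written uniquely as $\sum_\sigma c^\chi_\sigma\sigma$. By \cite[Lemmas~2.2 and~2.3]{BBBM}, this identifies $V_K$ with the space of linear forms that kill the logarithms of the units. So $\chi\mapsto c^\chi$ identifies $V_K\otimes\Cp$ with
\[
V=M^\perp\subset\Cp^\Sigma,
\]
and the cyclotomic character corresponds to $\one$. In these terms
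\begin{equation}\label{rho}
\rho^\chi=\sum_{\sigma}c^\chi_\sigma\tau_\sigma-Q^\chi,
\end{equation}
where $Q^\chi$ is a quadratic form in the integrals $a_{\sigma,i}=\int_\infty^{z_\sigma}\omega_i$. The linear relations span the space of integrals of the forms in
\[
\Lambda=\{\omega\in H^0(A,\Omega^1):\omega(L)=0\},\qquad\dim\Lambda=dg-r.
\]
Finally, $T^\chi$ is the set of sums $-\sum_{\fq\nmid p}h^\chi_\fq(z_\fq)$ of local heights of points $z_\fq\in\UU(\OO_{K_\fq})$.

\subsection{Branches}\label{S:branch}
Let $\widehat\OO_z$ be the completed local ring of $Y$ at $z$. Given analytic functions $\phi_1,\dots,\phi_s$ near $z$, let $I\subset\widehat\OO_z$ be the ideal generated by the $\phi_i-\phi_i(z)$. The \emph{dimension at $z$} of their fibre is the Krull dimension of $\widehat\OO_z/I$.

A \emph{branch} at $z$ is a non-maximal prime ideal $\fP$ of $\widehat\OO_z$, and its dimension is that of $\widehat\OO_z/\fP$. It is a branch \emph{of the fibre} if it contains $I$. Its \emph{Zariski closure} is the irreducible closed subvariety of $Y$ defined by $\fP\cap\OO_{Y,z}$.

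\begin{lemma}\label{L:cover}
Each fibre of $\ur$ is contained in the union of a finite set and the Zariski closures of finitely many of its branches. In particular, a fibre without branches is finite.
\end{lemma}

\begin{proof}
Let $z$ lie in the fibre, and let $Z_1,\dots,Z_n$ be the subvarieties defined by the minimal primes over $I$. Each of them is $\{z\}$ or the Zariski closure of a branch. A power of the product of their ideals lies in $I$. The ring $\widehat\OO_z$ is faithfully flat over the ring of convergent power series at $z$, so the same inclusion holds in the latter ring. Hence, near $z$, the fibre is contained in $\bigcup Z_i$. The lemma follows because the fibre is compact.
\end{proof}

\section{Functional transcendence of local heights}\label{S:ax}

In this section $\Sigma$ may be any finite set, and the $X_\sigma$ may be any odd degree hyperelliptic curves of genus $g\ge1$ over $\Cp$. We fix $z\in Y(\Cp)$ with no coordinate equal to $\infty$, and solutions $a_{\sigma,i},b_{\sigma,i},\tau_\sigma$ of~\eqref{ode} at $z$.

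\subsection{Relations on a subvariety}
Let $Z\subset Y$ be an irreducible closed subvariety of positive dimension through $z$, and let $\tilde Z$ be a resolution of $Z$. Let $A_Z\subset A$ be the abelian subvariety generated by the differences of points of $Z$. Let $S(Z)$ be the set of $\sigma$ such that $Z\to X_\sigma$ is not constant. Write $\theta_\sigma\in\hdr^2(A)$ for the pull-back of the principal polarization of $J_\sigma$, and $D_\sigma\in\Div(\tilde Z)$ for the pull-back of $\infty\in X_\sigma$.

\begin{definition}
We let $R_Z$ be the space of $c\in\Cp^\Sigma$ such that
\[
\sum_\sigma c_\sigma\theta_\sigma|_{A_Z}=0\quad\text{in }\hdr^2(A_Z)
\qquad\text{and}\qquad
\sum_\sigma c_\sigma D_\sigma=0\quad\text{in }\Div(\tilde Z)\otimes\Cp.
\]
\end{definition}

This space is spanned by vectors with integer entries, because $\mathrm{NS}(A_Z)\otimes\Cp$ injects into $\hdr^2(A_Z)$.

\begin{lemma}\label{L:R}
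\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sigma\notin S(Z)$, then $\one_\sigma\in R_Z$. A nonzero integer vector in $R_Z$ supported on $S(Z)$ has entries of both signs. In particular $\one\notin R_Z$.
\item We have $\dim A_Z\ge g\dim Z$ and $\dim R_Z^\perp\ge\dim Z$.
\item If $c\in R_Z$ has support $S$, then $\dim\pr_SA_Z\le g|S|/2$ and $\dim\pr_SZ\le|S|/2$.
\item If $\sigma,\sigma'\in S(Z)$ and $\one_\sigma-\one_{\sigma'}\in R_Z$, then $(X_\sigma,\infty)\cong(X_{\sigma'},\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\sigma\notin S(Z)$, then $\theta_\sigma|_{A_Z}$ and $D_\sigma$ vanish. Otherwise $D_\sigma$ is effective and nonzero.

(b) Choose $S$ with $|S|=\dim Z$ such that $Z$ surjects onto $Y_S$. Then $A_Z$ surjects onto $A_S$. So the classes $\theta_\sigma|_{A_Z}$ with $\sigma\in S$ are independent, and $R_Z\cap\Cp^S=0$.

(c) The class $\sum c_\sigma\theta_\sigma$ is a nondegenerate alternating form on the de Rham homology of $A_S$, and the homology of $\pr_SA_Z$ is isotropic for it. This gives the first bound. The second follows as in (b).

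(d) We may assume $\sigma\neq\sigma'$. By (c), the image of $A_Z$ in $J_\sigma\times J_{\sigma'}$ projects isogenously onto both factors. Hence the holomorphic forms of $X_\sigma$ and of $X_{\sigma'}$ pull back to the same space of forms on $Z$.

Suppose that $g\ge2$. The function field of $X_\sigma$ is generated by the ratios $\phi=\omega/\omega'$ and $\dd\phi/\omega''$ formed from this space, since $x=\omega_1/\omega_0$ and $2y=\dd x/\omega_0$. So the two curves have the same function field inside $\Cp(Z)$. The resulting isomorphism preserves $\infty$ because $D_\sigma=D_{\sigma'}$.

If $g=1$, then the image of $Z$ in $X_\sigma\times X_{\sigma'}$ is a translate of an elliptic curve. The equality $D_\sigma=D_{\sigma'}$ shows that the isogenies from this curve to $X_\sigma$ and $X_{\sigma'}$ have the same kernel.
\end{proof}

\subsection{The dimension of a branch}

\begin{proposition}\label{P:ax}
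Let $\fP$ be a branch at $z$, of dimension $w$ and with Zariski closure $Z$. Let $\Lambda\subset H^0(A,\Omega^1)$ be a space of forms whose integrals are constant modulo $\fP$. Let $V\subset\Cp^\Sigma$ be a space of vectors $c$ such that $\sum c_\sigma\tau_\sigma$ is congruent modulo $\fP$ to a polynomial in the $a_{\sigma,i}$. Let $e_1$ be the dimension of the image of $\Lambda$ in $H^0(A_Z,\Omega^1)$, and let $e_2=\dim V/(V\cap R_Z)$. Then
\[
w\le\dim Z-e_1-e_2.
\]
\end{proposition}

\begin{proof}
Let $\MM$ be the fraction field of $\widehat\OO_z/\fP$. It contains $\FF=\Cp(Z)$. The ring $\widehat\OO_z/\fP$ is finite over a power series ring in $w$ variables $s_1,\dots,s_w\in\FF$, which we take to be general linear combinations of local parameters at $z$. The derivations $\partial/\partial s_j$ extend to derivations $\partial_j$ of $\MM$. These obey the chain rule for power series, and their common field of constants is $\Cp$.

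Let $H_\sigma$ be the dual of $\hdr^1(X_\sigma)$. Regard
\[
\eta_\sigma=(\omega_{\sigma,i},\bom_{\sigma,i})_i\qquad\text{and}\qquad u_\sigma=(a_{\sigma,i},b_{\sigma,i})_i
\]
as a form and a function with values in $H_\sigma$. Collect them into $\eta$ and $u$, with values in $H=\bigoplus H_\sigma$. Let $H_Z\subset H$ be the de Rham homology of $A_Z$. For $c\in\Cp^\Sigma$ put
\[
\pair{(a,b),(a',b')}_c=\sum_{\sigma,i}c_\sigma(a_{\sigma,i}b'_{\sigma,i}-b_{\sigma,i}a'_{\sigma,i}),
\qquad
\kappa_c=\sum_\sigma c_\sigma\Bigl(\tau_\sigma+\sum_ia_{\sigma,i}b_{\sigma,i}\Bigr).
\]
Up to sign, $\pair{\,,}_c$ is the alternating form $\sum c_\sigma\theta_\sigma$. By \eqref{ode} we have $\partial_ju=\eta(\partial_j)$ and $\partial_j\kappa_c=\pair{u,\eta(\partial_j)}_c$.

\emph{Step 1: invariant forms.}
Let $\Omega$ be the module of K\"ahler differentials of the abstract field extension $\MM/\Cp$, and let $\delta$ be the differential of its de Rham complex. Define
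\[
\alpha=\delta u-\eta\in\Omega\otimes H,\qquad
\gamma_c=\delta\kappa_c-\pair{u,\eta}_c+\pair{u,\alpha}_c\in\Omega.
\]
Contraction with any $\partial_j$ kills both. Since $\eta_\sigma$ comes from a curve, $\delta\eta=0$ and $\pair{\eta\wedge\eta}_c=0$. The pairing $\pair{\,\wedge\,}_c$ is symmetric on $H$-valued $1$-forms, so
\begin{equation}\label{MC}
\delta\alpha=0,\qquad
\delta\gamma_c=\pair{(\alpha+\eta)\wedge(\alpha-\eta)}_c=\pair{\alpha\wedge\alpha}_c.
\end{equation}
By Cartan's formula, the Lie derivatives along the $\partial_j$ kill $\alpha$ and $\gamma_c$. Forms with this property which are independent over $\Cp$ are independent over $\MM$. Indeed, take a shortest relation over $\MM$ with one coefficient equal to $1$. Its Lie derivatives are shorter relations, so its coefficients are constant.

We also note that a form $\xi\in\Omega_{\FF/\Cp}$ which is exact in $\MM$ is exact in $\FF$. For if $\xi=\delta\phi$, then $\phi$ is algebraic over $\FF$, and we can take the trace.

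\emph{Step 2: the forms $\lambda(\alpha)$.}
Let $\lambda\in H^\vee=\hdr^1(A)$. The form $\lambda(\eta)$ is exact in $\FF$ if and only if $\lambda$ kills $H_Z$. This is because $\hdr^1(A_Z)$ injects into $\hdr^1(\tilde Z)$, which injects into $\hdr^1$ of every dense open subset. If $\lambda(\eta)=\delta\phi$ with $\phi\in\FF$, then $\lambda(u)-\phi$ is constant, so $\lambda(u)\in\FF$ and $\lambda(\alpha)=0$. Conversely, if $\lambda(\alpha)=0$, then $\lambda(\eta)$ is exact.

It follows that $\alpha\in\Omega\otimes H_Z$, and that its $2\dim A_Z$ coordinates in a basis of $H_Z$ are independent over $\MM$. It also follows that
\[
u=v+u'\qquad\text{with }v\in\FF\otimes H\text{ and }u'\in\MM\otimes H_Z.
\]

\emph{Step 3: if $\gamma_c+\lambda(\alpha)=0$ for some $\lambda\in H^\vee$, then $c\in R_Z$.}
Applying $\delta$ and using \eqref{MC} gives $\pair{\alpha\wedge\alpha}_c=0$. By Step~2, this means that $H_Z$ is isotropic for $\pair{\,,}_c$, which is the first condition defining $R_Z$.

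Now $u'$, $\alpha$ and $\eta-\delta v=\delta u'-\alpha$ all take values in $H_Z$. So isotropy gives $\pair{u,\alpha}_c=\pair{v,\alpha}_c$ and $\pair{u',\eta}_c=\pair{u',\delta v}_c$, whence
\[
\gamma_c=\delta\bigl(\kappa_c+\pair{v,u'}_c\bigr)-\pair{v,2\eta-\delta v}_c.
\]
Therefore $\xi=\pair{v,2\eta-\delta v}_c+\lambda(\eta)$ is exact in $\MM$, and so in $\FF$.

Let $\Delta$ be a prime divisor of $\tilde Z$. Pull back $v$, $\eta$ and $\xi$ to $\Cp((t))$ along a formal arc transversal to $\Delta$ at a general point. The components of $\eta$ have no residues, so $\eta=\dd\hat u$ with $\hat u\in\Cp((t))\otimes H$. We choose the constant of integration so that $\hat u-v$ takes values in $H_Z$. Expanding $\pair{\hat u-v,\dd\hat u-\dd v}_c=0$ and integrating by parts, we find
\[
\res\pair{\hat u,\dd\hat u}_c=\res\pair{v,2\eta-\dd v}_c=\res\xi=0.
\]
On $X_\sigma$ the cup product is computed by a residue at $\infty$, and our basis is symplectic. So the left side equals $\pm2g\sum_\sigma c_\sigma\ord_\Delta(D_\sigma)$. This proves the second condition.

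\emph{Step 4: counting.}
Let $\EE\subset\MM$ be the field generated by $\FF$ and the coordinates of $u$. We have $\lambda(u)\in\FF$ if $\lambda$ kills $H_Z$ or lies in $\Lambda$. Hence
\[
\trdeg_{\Cp}\EE\le\dim Z+2\dim A_Z-e_1.
\]
For $c\in V$ we have $\kappa_c\in\EE$, so $\gamma_c$ lies in $\MM\otimes_\EE\Omega_{\EE/\Cp}$. Let $c$ run through a basis of a complement of $V\cap R_Z$ in $V$. By Steps 1--3, these $\gamma_c$ and the coordinates of $\alpha$ are independent over $\MM$. They lie in the subspace of $\MM\otimes_\EE\Omega_{\EE/\Cp}$ killed by contraction with all $\partial_j$. This subspace has codimension $w$, because $s_j\in\EE$. Thus
\[
2\dim A_Z+e_2\le\trdeg_{\Cp}\EE-w,
\]
and the proposition follows.
\end{proof}

\section{Finiteness for integral points on odd degree hyperelliptic curves}\label{S:int}

We return to the setting of Section~\ref{S:eqns}. Let $Z$ be the Zariski closure of a branch of dimension $w$ of a fibre of $\ur$. Put
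\[
k=\dim Z,\qquad N=R_Z^\perp,\qquad n=\dim N.
\]
By \eqref{rho}, Proposition~\ref{P:ax} applies to the spaces $\Lambda$ and $V=M^\perp$ of Section~\ref{S:eqns}. Together with Lemma~\ref{L:R}(a),(b) and the fact that $\one\in V$, it gives
\begin{equation}\label{key}
1\le w\le k-e_1-e_2,\qquad e_2=n-\dim(M\cap N)\ge1,\qquad n\ge k.
\end{equation}
In particular $k\ge2$. We keep this notation for the whole section. By Lemma~\ref{L:cover}, the fibres of $\ur$ are finite whenever no $Z$ satisfies~\eqref{key}.

\subsection{Comparison with linear Chabauty}
Let $\nu_1(z)$ be the dimension at $z$ of the fibre of the linear relations, and let $\nu_2(z)$ be that of the fibre of $\ur$.

\begin{proposition}\label{P:dim}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $K$ we have $\nu_2(z)\le\max\{0,\nu_1(z)-1\}$.
\item Suppose that $\Gal(\bar\Q/\Q)$ acts doubly transitively on $\Sigma$. Assume that $\Q$-linearly independent $p$-adic logarithms of algebraic numbers are algebraically independent. Then $\nu_2(z)\le\max\{0,\nu_1(z)-r_2-1\}$. If moreover $g=1$ and \eqref{rank} holds, then $B$ is finite.
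\end{enumerate}
\end{proposition}

\begin{proof}
Consider a branch at $z$. The integral of a form that vanishes on $A_Z$ is constant on $Z$ near $z$. So the fibre of the linear relations is cut out on $Z$ by $e_1$ equations, and $\nu_1(z)\ge k-e_1\ge w+e_2$. This proves (a).

For (b), let $\varepsilon_1,\dots,\varepsilon_{r_K}$ be independent units. The Galois module $\Q^\Sigma/\Q\one$ is absolutely irreducible. The maps $\one_\sigma\mapsto\sigma(\varepsilon_i)$ from it to $\bar\Q^\times\otimes\Q$ are equivariant and linearly independent. By Schur's lemma they are injective and their images form a direct sum. Hence, for fixed $\sigma_0$, the numbers $\log\sigma(\varepsilon_i)$ with $\sigma\ne\sigma_0$ are linearly independent over $\Q$, and so algebraically independent.

Thus $M$ is spanned by $r_K$ vectors of the hyperplane $\one^\perp$ which are generic over $\Q$. The space $N\cap\one^\perp$ is defined over $\Q$ and has dimension $n-1$. It follows that $\dim(M\cap N)=\max\{0,n+r_K-d\}$, so $e_2=\min\{n,r_2+1\}$. Since $e_2<k\le n$, we get $e_2=r_2+1$, which gives the bound.

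If $g=1$, the abelian integrals are local coordinates on $Y$, so $\nu_1(z)=r$. In this case \eqref{rank} says that $r\le r_2+1$.
\end{proof}

The assumption in (b) is a case of the $p$-adic Schanuel conjecture. A proof of that conjecture has been announced by OpenAI; see \cite[\S1]{Ble26}. We do not use it anywhere else.

\subsection{Arbitrary number fields}

\begin{definition}\label{D:special}
Let $Z\subset Y$ be a subvariety as in Section~\ref{S:ax}, and let $S=S(Z)$. We call $Z$ \emph{special} if
\[
R_Z\cap\Cp^S\ne0\qquad\text{or}\qquad\dim Z>|S|-\operatorname{codim}_{A_S}A_Z.
\]
\end{definition}

The second condition says that $Y_S$ meets a translate of $A_Z$ in more than the expected dimension. Either condition is restrictive.

\begin{lemma}\label{L:special}
If $Z$ is special, then $\Hom(J_\sigma,J_{\sigma'})\ne0$ for some $\sigma\neq\sigma'$, and there is a nonempty $S'\subset S(Z)$ with $\dim\pr_{S'}Z\le|S'|/2$.
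\end{lemma}

\begin{proof}
The variety $A_Z$ surjects onto $J_\sigma$ for each $\sigma\in S$. If these have no common isogeny factors, then $A_Z=A_S$, and neither condition can hold.

If $R_Z\cap\Cp^S\ne0$, the second claim is Lemma~\ref{L:R}(c). Otherwise we use the familiar conormal argument for addition maps. Let $\Lambda_0$ be the space of holomorphic forms on $A_S$ that vanish on $A_Z$. At a smooth point of $Z$, evaluation maps $\Lambda_0$ into the conormal space of $Z$ in $Y_S$, whose dimension $|S|-\dim Z$ is smaller than $\dim\Lambda_0$. So evaluation has a nonzero kernel at the generic point. Let $S'$ be the union of the supports of the elements of this kernel.

Put $Z'=\pr_{S'}Z$ and $k'=\dim Z'$, and let $\Lambda'\subset\Lambda_0$ consist of the forms supported on $S'$. These forms vanish on $Z'$. Over a dense open subset of $Z'$, the kernels of evaluation on $\Lambda'$ therefore form a vector bundle of rank at least $\dim\Lambda'-|S'|+k'$. By the choice of $S'$, a general element of this bundle is a form whose components on the curves $X_\sigma$, $\sigma\in S'$, are all nonzero. Such a form vanishes at finitely many points of $Y_{S'}$. So the map from the bundle to $\Lambda'$ is generically finite, and $k'+\dim\Lambda'-|S'|+k'\le\dim\Lambda'$.
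\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
(a) Apply Proposition~\ref{P:ax} to a branch of the fibre, taking for $\Lambda$ the zero space and for $V$ the span of the $c^{\chi_i}$. By Lemma~\ref{L:R}(b) we have $e_2\ge s-(d-\dim Z)$, so the branch has dimension at most $d-s$. The opposite inequality for the fibre is Krull's theorem.

(b) Suppose that $Z$ satisfies \eqref{key} and is not special, and let $S=S(Z)$. Then $N=\Cp^S$, so $e_2=|S|-\dim(M\cap\Cp^S)$. The restriction of $\Lambda$ to $A_S$ has dimension $g|S|-\dim(L\cap\Lie A_S)$, and $A_Z$ has codimension at most $|S|-k$ in $A_S$. Hence
\[
e_1+e_2\ge k+g|S|-r(S),
\]
and \eqref{key} forces
\begin{equation}\label{bad}
r(S(Z))>g\,|S(Z)|.
\end{equation}
Under \eqref{partial} this is impossible, and we conclude by Lemma~\ref{L:cover}.

(c) Under \eqref{rank}, the inequality \eqref{bad} implies $S(Z)\ne\Sigma$. So a $Z$ which is not special lies in a fibre of some projection $Y\to X_\sigma$. These projections are injective on $X(K)$.

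Finally, let $K/\Q$ be Galois and $f\in\Z[x]$. Then $\Gal(K/\Q)$ permutes $\Sigma$ transitively and preserves $L$ and $M$, so it preserves the function $\phi(S)=r(S)-|S|\,r(\Sigma)/d$. We have
\[
\phi(S\cup S')+\phi(S\cap S')\ge\phi(S)+\phi(S'),
\]
so the sets at which $\phi$ is maximal are closed under unions. Their union is invariant, hence equal to $\emptyset$ or $\Sigma$. The maximum is therefore $0$, and $r(S)\le|S|\,r(\Sigma)/d\le g|S|$.
\end{proof}

\begin{remark}\label{R:needed}
Let $K$ be totally real and satisfy Leopoldt's conjecture, so that $M=\one^\perp$. If we fix the coordinates outside a nonempty set $S$, a fibre of $\ur$ is cut out by $(g+1)|S|-r(S)$ equations in $|S|$ variables. So if \eqref{partial} fails, every fibre has positive dimension at every point. When no two conjugates of $J$ have a common factor, \eqref{partial} is thus \emph{equivalent} to the fibres having dimension zero.

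The proof of (c) shows that \eqref{rank} implies \eqref{partial} for any $K$ and $X$ for which $r(S)$ is invariant under $\Gal(\bar\Q/\Q)$. This invariance says that the ranks of certain matrices of $p$-adic logarithms do not depend on the embedding $\bar\Q\to\Cp$. It is expected, but for abelian logarithms it is open; compare~\cite{Wal11}.
\end{remark}

\subsection{Proof of Theorem~\ref{T:finite}}
Part (b) follows from Proposition~\ref{P:dim}(a), since $\nu_1(z)=r$ when $g=1$. In the other cases we suppose that some $Z$ satisfies \eqref{key} and derive a contradiction.

\begin{proof}[Proof of \textup{(a)}]
From \eqref{key} we get
\begin{equation}\label{units}
r_K\ge\dim(M\cap N)\ge1+e_1+(n-k).
\end{equation}
This is impossible if $r_K=0$. So $r_K=1$, and then $d\le4$, $M\subset N$, $e_1=0$ and $n=k$. If $k=d$, then $A_Z=A$ and $e_1=dg-r\ge1$. Hence $2\le k<d$.

Let $\varepsilon$ be a unit of infinite order. Since $M\subset N$, the product $\prod_\sigma\sigma(\varepsilon)^{c_\sigma}$ is a root of unity for every integer vector $c\in R_Z$. In particular no $\one_\sigma$ lies in $R_Z$, so $S(Z)=\Sigma$.

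We claim that some integer vector in $R_Z$ has support of size $2$. Note that $\dim R_Z=d-k$. If $k=d-1$, let $S$ be the support of a generator. Then $|S|-1\le\dim\pr_SZ\le|S|/2$ by Lemma~\ref{L:R}(c), so $|S|=2$. The remaining case is $d=4$ and $k=2$. After ordering $\Sigma$, the space $R_Z$ has a rational basis $(1,0,*,*)$, $(0,1,*,*)$. If both supports had size $3$, then $Z$ would project onto a curve in the coordinates $1,3,4$ and in the coordinates $2,3,4$. All coordinates would then be algebraic over the third, contradicting $k=2$. This proves the claim.

By Lemma~\ref{L:R}(a), the vector is $a\one_\sigma-b\one_{\sigma'}$ with $a,b>0$. As $\sigma(\varepsilon)^a/\sigma'(\varepsilon)^b$ is a root of unity, comparing Weil heights gives $a=b$. So a power of $\varepsilon$ lies in the proper subfield on which $\sigma$ and $\sigma'$ agree. That subfield must be real quadratic. Hence $K$ is a quartic CM field, and $\sigma'$ is $\sigma$ composed with complex conjugation. Lemma~\ref{L:R}(d) now contradicts the hypothesis.
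\end{proof}

\begin{proof}[Proof of \textup{(c)}]
By (a) and (b) we may assume that $K$ is totally real and $g=2$, so that $r\le4$. If $k=3$, then $e_1\ge2$, contrary to \eqref{key}. So $k=2$ and $e_1=0$, which means that $\Lie A_Z\subset L$. As $\dim A_Z\ge4\ge\dim L$, the two spaces are equal. Then $J(K)$ has finite image in $A/A_Z$, and $A_Z$ is the identity component of the Zariski closure of $J(K)$. In particular $A_Z$ descends to an abelian subvariety of $\Res_{K/\Q}J$ over $\Q$.

By the proof of Theorem~\ref{T:general}, either $Z$ is special or it has a constant coordinate. In both cases, using Lemma~\ref{L:special} in the first, $Z$ projects onto a curve in some two coordinates. So $Z$ is the product of that curve with the remaining factor $X_\sigma$, and $J_\sigma\subset A_Z$. Galois conjugation gives $A_Z=A$, which contradicts $\dim A_Z=4$.
\end{proof}

\begin{proof}[Proof of \textup{(d)}]
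Identify $\Sigma$ with $\Gal(K/\Q)$, and view the characters $\psi$ of this group as vectors in $\Q^\Sigma$. Then $\Lie A=\Lie J\otimes\Cp^\Sigma$ and $L=\bigoplus_\psi L_\psi\otimes\psi$, where $\dim L_\psi$ is the rank over $\Q$ of the twist of $J$ by $\psi$. Let $\Psi$ be the set of $\psi$ with $\dim L_\psi=g$.

If $\psi,\psi'\in\Psi$ are distinct, the twist of $X$ by $\psi$ has rank $2g$ over the quadratic field cut out by $\psi\psi'$. By \eqref{sub} this field is imaginary. So $\psi\psi'$ is odd, and $|\Psi|\le2$.

Since $\End(J_{\bar\Q})=\Z$, we have $\Lie A_Z=\Lie J\otimes W$ for a subspace $W\subset\Cp^\Sigma$ defined over $\Q$. By Lemma~\ref{L:R}(b), $\dim W\ge k$. For each $\psi\notin\Psi$ choose a form $\omega_\psi\ne0$ that kills $L_\psi$; then $\omega_\psi\otimes\psi\in\Lambda$. Characters which are independent as linear forms on $W$ give forms which are independent on $A_Z$. Hence
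\[
e_1\ge k-\dim(W\cap\operatorname{span}\Psi).
\]
By \eqref{key}, we must have $\Psi=\{\psi,\psi'\}\subset W$ with $\psi\ne\psi'$, and $e_2=1$.

The first condition defining $R_Z$ says that $\sum c_\sigma v_\sigma v'_\sigma=0$ for all $v,v'\in W$. So $R_Z$ is orthogonal to $\psi^2=\one$ and to $\psi\psi'$. The standard form is nondegenerate on the plane spanned by these two vectors, so this plane meets $R_Z$ trivially. The plane lies in $V$, because $\psi\psi'$ is odd and a unit of a CM field differs from its complex conjugate by a root of unity. Thus $e_2\ge2$, a contradiction.
\end{proof}

\section{Finiteness for rational points on bielliptic curves}\label{S:rat}

Let $X\colon y^2=x^6+a_4x^4+a_2x^2+a_0$ be as in \cite[\S5]{BBBM}, with its degree $2$ maps $\varphi_1,\varphi_2$ to $E_1,E_2$. Fix $\nu\in\{1,2\}$. For a certain point $Q_\nu$ of $E_\nu$, the function $\rho^{\chi,\nu}$ of \cite[Theorem~5.2]{BBBM} is the sum of
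\[
\sum_\sigma c^\chi_\sigma\Bigl(2\tau_\sigma^{E_{3-\nu}}(\varphi_{3-\nu}(z_\sigma))-\tau_\sigma^{E_\nu}(\varphi_\nu(z_\sigma)+Q_\nu)-\tau_\sigma^{E_\nu}(\varphi_\nu(z_\sigma)-Q_\nu)\Bigr)
\]
and a polynomial in the abelian integrals. It is defined on a compact open subset of $X(K\otimes\Q_p)$ on which none of the three arguments is $\infty$. We show that the map formed by these functions and the linear relations has finite fibres.

\begin{proof}[Proof of Theorem~\ref{T:biell}]
Lemma~\ref{L:cover} holds for this map with the same proof. Suppose that a fibre has a branch, with Zariski closure $Z\subset Y$ of dimension $k$. Let $\theta_{i,\sigma}\in\hdr^2(A)$ be the pull-back of the principal polarization of $E_{i,\sigma}$, and put
\[
R'=\Bigl\{c\in\Cp^\Sigma:\sum_\sigma c_\sigma(\theta_{1,\sigma}-\theta_{2,\sigma})|_{A_Z}=0\Bigr\}.
\]
This space is defined over $\Q$. The form $\theta_{1,\sigma}-\theta_{2,\sigma}$ is nondegenerate on the homology of $J_\sigma$. So parts (b) and (c) of Lemma~\ref{L:R} hold for $R'$, with the same proofs.

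The three arguments above define a finite morphism $\Phi$ from $Y$ to a product of $3d$ elliptic curves. It preserves the dimensions of the branch and of $Z$, and it induces an isogeny from $A_Z$ to $A_{\Phi(Z)}$. If the vector $(2c_\sigma,-c_\sigma,-c_\sigma)_\sigma$ lies in $R_{\Phi(Z)}$, then $c\in R'$. Proposition~\ref{P:ax}, applied to the image of the branch, therefore gives \eqref{units} with $N=(R')^\perp$ and $n=\dim N\ge k$.

As before, it follows that $r_K=1$, $e_1=0$, $R'\subset M^\perp$ and $\dim R'=d-k\ge1$. The rational vectors in $M^\perp$ are the multiplicative relations among the conjugates of a unit of infinite order. They form a proper Galois submodule of $\Q^\Sigma$ containing $\one$. As $d\le3$, the module $\Q^\Sigma/\Q\one$ is irreducible. So $R'=\Cp\one$ and $k=d-1$. Lemma~\ref{L:R}(c) gives $k\le d/2$, whence $d=2$.

Now $r\le3$, so one of the elliptic curves, say $E_2$, has rank at most $1$. Since $e_1=0$ we have $\Lie A_Z\subset L$, so the image of $A_Z$ in $\prod_\sigma E_{2,\sigma}$ has dimension at most $1$. But $\dim A_Z\ge2$, so the kernel contains a curve. On this curve $\sum\theta_{2,\sigma}$ has degree zero and $\sum\theta_{1,\sigma}$ has positive degree. This contradicts $\one\in R'$.
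\end{proof}

\section{An example over a biquadratic field}\label{S:ex}

Here we prove Theorem~\ref{T:example}. Let $K$ and $X$ be as in that theorem. Put $F=\Q(\sqrt{165})$ and let $\gamma$ generate $\Gal(K/F)$.

\subsection{The rank conditions}
The formulas $x=(1+3s^2)/(1-s^2)$ and $y=8sw/(1-s^2)^3$ define an \'etale double cover
\[
\pi\colon X\to X_0,\qquad X_0\colon y^2=3(x^2-1)(x^2-4)(x^2-9).
\]
Let $\iota(x,y)=(-x,y)$. The functions $(x^2,y)$ and $(x^2,xy)$ give two genus one quotients of $X_0$. The involution $s\mapsto-s$ gives a third quotient $v^2=3(x+1)(x-3)(x^2-4)$ of $X$. Putting these in Weierstrass form shows that $J$ is isogenous over $\Q$ to $E_1^{(3)}\times E_2^{(3)}\times E_3^{(3)}$, where
\begin{gather*}
E_1^{(D)}\colon Dy^2=x(x+3)(x-5),\qquad
E_2^{(D)}\colon Dy^2=x(x+27)(x-5),\\
E_3^{(D)}\colon Dy^2=x(x+15)(x-1).
\end{gather*}
The first two factors correspond to the forms $\omega_+=\pi^*(x\,\dd x/y)$ and $\omega_-=\pi^*(\dd x/y)$. Twisting by the four characters of $\Gal(K/\Q)$ gives $D=3,55,11,15$, where the first two characters are trivial on $\gamma$. In Appendix~\ref{A:ranks} we show that the ranks over $\Q$ are as follows.
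\begin{equation}\label{table}
\begin{array}{c|cccc}
D&3&55&11&15\\\hline
E_1&1&1&0&0\\
E_2&0&0&1&1\\
E_3&1&1&1&1
\end{array}
\end{equation}
Thus $r=8$ and $r+r_K=11\le12$. The map \eqref{log} is the direct sum of the logarithms of these twelve curves of rank at most $1$, so it is injective.

Let $X'$ be a model of $X$ over a proper subfield $F'$. Injectivity gives $\rk\Jac(X')(F')\le3[F':\Q]$. So \eqref{sub} can fail only if $F'$ is quadratic and the rank is $6$. Suppose this happens, and let $X'$ be the twist of $X_{F'}$ by the automorphism $\phi$ of $X_K$.

The curves $E_i^{(3)}$ are pairwise non-isogenous over $K$. Indeed, the third has a different rank from the others, and $j(E_1)$ is $2$-integral while $j(E_2)$ is not. Their endomorphism rings over the real field $K$ are $\Z$. So $\phi$ acts on each by a sign, and each contributes at most $2$ to the rank. By \eqref{table}, rank $6$ forces $F'=F$ and $\phi^*\omega_\pm=\pm\omega_\pm$. Then $\phi^*x=-x$. But $(x-1)/(x+3)=s^2$ is a square in $\bar K(X)$, whereas $(x+1)/(x-3)=(s^2+1)/(3s^2-1)$ is not. This contradiction proves \eqref{sub}.

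\subsection{The set $B$}
Choose a monic equation of degree $7$ over $\OO_K$ in which $\infty$ is the Weierstrass point $s=1/\sqrt5$. Write $\tilde x$ for its $x$-coordinate. The Weierstrass point $P$ with $s=-1/\sqrt5$ is integral. As $K$ is real abelian, $V_K$ is spanned by the cyclotomic character $\chi$ \cite[Corollary~2.4]{BBBM}. Put $\rho=\rho^\chi$.

We use two properties of the local heights of~\cite{BBM16}.
\begin{enumerate}[label=(\roman*)]
\item If $P'$ is a finite Weierstrass point, then $2(P'-\infty)$ is principal. So $\tau(P')$ is half the logarithm of a nonzero algebraic number that does not depend on $p$.
\item At an odd prime $\fq\nmid p$ where the equation has good reduction, $h^\chi_\fq$ vanishes on integral points and equals $g\chi_\fq(\tilde x(z))$ at the other points $z\ne\infty$. Indeed, if $\ord_\fq\tilde x(z)=-2e<0$, then $z$ meets $\infty$ with multiplicity $e$. Its self-intersection is $-(2g-2)e$, because $\operatorname{div}\omega_0=(2g-2)\infty$.
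\end{enumerate}

Let $p$ be large and split completely in $K(\sqrt{-3})$. Consider the smooth surface
\[
Z=\{z\in Y:\pi(z_{\sigma\gamma})=\iota(\pi(z_\sigma))\text{ for all }\sigma\}.
\]
In each of the two pairs $\{\sigma,\sigma\gamma\}$, take $z_\sigma=\sigma(P)$ and take for $z_{\sigma\gamma}$ a Weierstrass point with $s^2=-3$. These lie over $(2,0)$ and $(-2,0)$, so we obtain a point $z^0$ of $Z\cap\UU(\OO_K\otimes\Z_p)$. By \eqref{table}, the four linear relations are
\[
\int_\infty^{z_\sigma}\omega_+-\int_\infty^{z_{\sigma\gamma}}\omega_+
\qquad\text{and}\qquad
\int_\infty^{z_\sigma}\omega_-+\int_\infty^{z_{\sigma\gamma}}\omega_-.
\]
They vanish at $z^0$, and their differentials vanish on $Z$. So they vanish on $Z$ near $z^0$.

By (i), both $\rho(z^0)$ and $t_0=\rho(P)$ lie in $p\Z_p$. Proposition~\ref{P:ax} shows that $\rho$ is not constant on $Z$ near $z^0$. So $\rho$ is a submersion on the two-dimensional manifold $Z(\Q_p)$ at points arbitrarily close to $z^0$. Hence there is a nonempty open set $O\subset p\Z_p$ such that $\rho$ takes every value in $O$ at infinitely many zeros of the linear relations.

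It remains to make $T^\chi$ meet $O$. Choose a large prime $q$ which splits completely in $K$ and satisfies $q^{p-1}\not\equiv1\pmod{p^2}$, and let $\fq\mid q$. The numbers $t_0-6e\log q$ with $e\ge1$ are dense in $p\Z_p$. Fix $e$ such that this number lies in $O$. There is a point $z_\fq\in X(K_\fq)$ with $\tilde x(z_\fq)=q^{-2e}$. Take the point $P$ at all other primes not dividing $p$. By (ii), and because $\chi_\fq(q)=-\log q$, minus the sum of the local heights of these points is $t_0-6e\log q$.

Now pass to the monic equation with coordinate $q^{2e}\tilde x$. This makes all the chosen local points integral and does not change $\UU(\OO_K\otimes\Z_p)$. It multiplies the tangent vectors that normalize the local heights by powers of $q$. So it adds a fixed multiple of $\chi_v(q)$ to the local height at each place $v$. As $\sum_v\chi_v(q)=0$, the function $\rho$ and the number $t_0-6e\log q$ are shifted by the same constant. For the new equation, $B$ is therefore infinite. \qed

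\appendix
\section{Ranks of twelve elliptic curves}\label{A:ranks}

We verify \eqref{table} by complete $2$-descent \cite[Proposition~X.1.4]{Sil}. Write each curve as $E\colon Dy^2=x(x+m)(x-n)$. The map
\[
(x,y)\mapsto(b,c)=(Dx,\,D(x-n))
\]
embeds $E(\Q)/2E(\Q)$ in $(\Q^\times/\Q^{\times2})^2$. The points with $x=0$ and $x=n$ are sent to $(-mn,-Dn)$ and $(Dn,n(m+n))$.

Let $l=3$ if $D\in\{3,15\}$, and $l=11$ if $D\in\{11,55\}$. The two classes above are independent over $\Q_l$, so they generate the local image at $l$. Hence the rank is the $\mathbb{F}_2$-dimension of the group $G$ of global images that are trivial at $l$. For $(b,c)\in G$, both entries lie in $\pair{-2,-5}$ if $l=3$, and in $\pair{-2,3,5}$ if $l=11$. The real place gives $bc>0$.

The lower bounds come from the rational points with the following $x$-coordinates. None of them has the same image as a $2$-torsion point.
\[
\begin{array}{c|cccc}
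D&3&55&11&15\\\hline
E_1&-1&-11/5&&\\
E_2&&&-11&-25\\
E_3&-5&-4&12&-9
\end{array}
\]

The local image at $2$ has order $8$ and depends only on $D$ modulo $8$. It contains $(1,5)$, from $x=D/4$. Modulo this class it has the two generators below. The first comes from $x=n$, and the second from a point in the previous table.
\[
\begin{array}{c|cc}
&D=3,11&D=15,55\\\hline
E_1&(-1,2),\ (5,-2)&(3,2),\ (-1,1)\\
E_2&(-1,2),\ (-1,1)&(3,2),\ (1,-2)\\
E_3&(3,1),\ (1,-2)&(-1,1),\ (1,2)
\end{array}
\]
The conditions at $\infty$, $2$ and $l$ confine $G$ to the group generated by the following classes.
\[
\begin{array}{c|cccc}
D&3&55&11&15\\\hline
E_1&(-5,-5)&(1,5),\ (15,1)&(1,5),\ (3,3)&(1,1)\\
E_2&(1,10)&(1,5),\ (3,3)&(1,5),\ (15,1)&(-5,-5)\\
E_3&(-5,-2)&(1,5),\ (15,1)&(1,5),\ (3,1)&(1,10)
\end{array}
\]

For $E_2$ and $D=3$ we have $5\nmid Dm(m+n)$, so $bc$ has even valuation at $5$. This excludes $(1,10)$.

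Let $D\in\{11,55\}$. Then $3\nmid Dn(m+n)$, so $c$ has even valuation at $3$. This excludes $(3,3)$ and $(3,15)$. If a point had image $(1,5)$, then $x$ and $x+m$ would both have even valuation at $3$. As $\ord_3m$ is odd, this forces $\ord_3x<\ord_3m$. Then $x(x+m)$, and hence $c$, would be a square in $\Q_3$, which $5$ is not. So $(1,5)\notin G$, and all the upper bounds in \eqref{table} follow.

\begin{thebibliography}{BBBM21}

\bibitem[Ax71]{Ax71}
J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem[BBBM21]{BBBM}
J.~S. Balakrishnan, A.~Besser, F.~Bianchi and J.~S. M\"uller, \emph{Explicit quadratic Chabauty over number fields}, Israel J. Math. \textbf{243} (2021), 185--232; arXiv:1910.04653.

\bibitem[BBM16]{BBM16}
J.~S. Balakrishnan, A.~Besser and J.~S. M\"uller, \emph{Quadratic Chabauty: $p$-adic heights and integral points on hyperelliptic curves}, J. Reine Angew. Math. \textbf{720} (2016), 51--79.

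\bibitem[BCFN21]{BCFN}
D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag and J.~Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem[Ble26]{Ble26}
A.~Bleybel, \emph{Varying-prime rigidity for $p$-adic exponentials and abelian formal groups}, arXiv:2612.39936.

\bibitem[\v{C}LXY23]{CLXY}
P.~\v{C}oupek, D.~T.-B.~G. Lilienfeldt, L.~X. Xiao and Z.~Yao, \emph{Geometric quadratic Chabauty over number fields}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2108.05235.

\bibitem[Dog24]{Dog24}
N.~Dogra, \emph{Unlikely intersections and the Chabauty--Kim method over number fields}, Math. Ann. \textbf{389} (2024), 1--62; arXiv:1903.05032.

\bibitem[Has21]{Has21}
D.~R. Hast, \emph{Functional transcendence for the unipotent Albanese map}, Algebra Number Theory \textbf{15} (2021), 1565--1580.

\bibitem[Jha23]{Jha23}
A.~Jha, \emph{Finding integral points on elliptic curves over imaginary quadratic fields}, arXiv:2311.01691.

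\bibitem[Sik13]{Sik13}
S.~Siksek, \emph{Explicit Chabauty over number fields}, Algebra Number Theory \textbf{7} (2013), 765--793.

\bibitem[Sil09]{Sil}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem[Wal11]{Wal11}
M.~Waldschmidt, \emph{On the $p$-adic closure of a subgroup of rational points on an Abelian variety}, Afr. Mat. \textbf{22} (2011), 79--89.

\end{thebibliography}
\end{document}
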